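# A Sharp Square-Root Law for Continuous-variable Quantum Neural Networks in Biomedical Imaging

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaussian continuous-variable (CV) circuits are among the simplest quantum neural networks to build. Lopez et al. reported that one such circuit classifies three MedMNIST datasets about as well as a discrete-variable (DV) circuit and a classical network. In this work, we determine when this parity is guaranteed. We compare Gaussian networks with arbitrary quantum classifiers on $d$ displacement- or angle-encoded features, giving the Gaussian network $g$ times the encoding strength through photons, shots or squeezing. We prove that the largest possible accuracy deficit of the best Gaussian network lies between $\frac1{100}\min\{1,\sqrt d/g\}$ and $2\sqrt{d+2}/g$. The upper bound is achieved by homodyne detection with an explicit nonlinear head. It holds for every dataset, circuit depth and number of classes. A gain of order $\sqrt d/\varepsilon$ is therefore necessary and sufficient to come within $\varepsilon$ of every such classifier, whereas estimating and re-encoding the features requires order $d/\varepsilon$. We deduce guarantees for the F1 score and AUROC, the optimal order of tolerance to Gaussian noise, and the largest dose saving of a quantum receiver in coherent imaging. All results are analytical.

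## 1 Introduction

Deep learning has become a standard tool of Computer-Aided Diagnosis (CAD) [1], and benchmarks such as MedMNIST [2] allow new models to be compared on common tasks. The cost of these models has prompted interest in other computing platforms.

Quantum Machine Learning (QML) writes image features into a quantum state, processes it with a trainable circuit, and obtains a label by measurement. Quantum Neural Networks (QNNs) come in two main forms:

- **Discrete-Variable (DV) networks** usually store features in qubit rotation angles and process them with entangling gates.
- **Continuous-Variable (CV) networks** usually store features in displacements of optical modes. Gaussian gates and homodyne detection are routine in optics, while non-Gaussian gates are much harder to implement.

Lopez et al. [3] compared a four-mode Gaussian CV QNN with DV and classical counterparts, and found similar accuracy and good tolerance of Gaussian noise. Their evidence concerns three datasets and one small circuit of each type. Their pairwise tests use three folds, for which an exact two-sided Wilcoxon test cannot return $p<1/4$. It therefore remains open whether the parity survives deeper circuits, non-Gaussian gates, more features or a finite number of shots.

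In this work, we answer this question up to a universal constant, with the encoding strength as the resource. The contributions are the following:

- We construct a Gaussian CV QNN that reproduces every class probability of a given CV or DV classifier, at every input, to within $2\sqrt{d+2}/g$ (Theorem 1).
- We prove that no Gaussian network has a better dependence on $d$ or $g$ (Theorem 2).
- We prove a sharp inequality for the derivatives of all orders of a quantum model, which is the source of the square root (Lemma 2).
- We derive the consequences for diagnostic metrics, noise robustness and illumination dose (Corollaries 1–3).

Section 2 reviews earlier work, and Section 3 defines the models and metrics. Section 4 contains the results and their proofs. Section 5 discusses their meaning and limits, and Section 6 concludes.

## 2 Related Work

CV neural networks were formulated in [4], where Gaussian gates implement affine maps and non-Gaussian gates supply the nonlinearity. In particular, the network of [3], which passes quadrature means to a linear head, is an affine classifier. Later assessments of hybrid networks on biomedical data, such as [5, 6], are also empirical.

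The limits of Gaussian measurements have been studied in state discrimination. Homodyne detection was shown in [7] to be the best Gaussian receiver for two coherent states. This was extended in [8] to mixtures of multimode coherent states displaced along a common axis. Data hiding against Gaussian measurements is studied in [9, 10], and photon counting is known to outperform homodyne detection on weak random displacements [11].

For classification, trainable non-Gaussian sensors were shown to outperform Gaussian ones on particular tasks in [12], and an experiment reported gains of up to 15 percentage points [13]. Exponential separations in the number of signal queries at comparable energy were proved in [14]. These works exhibit tasks with an advantage. Here we bound the advantage over all tasks when the encoding strength of each input may be increased. Related questions are when heterodyne detection learns Gaussian states optimally [15], and when one measurement can replace all others by post-processing [16].

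The closest general upper bounds concern estimation. An observable $O$ with $\|O\|\le1$ and $\operatorname{Tr}O^2\le B$ can be estimated from $O(\sqrt B/\varepsilon+1/\varepsilon^2)$ jointly measured copies of a pure state [17]. For our classifiers, $B$ can be exponential in $d$ or infinite. For general smooth functions of a Gaussian mean, the error is governed by the total noise variance [18], which corresponds here to $d/g$.

Our proofs use several known tools. Unbiased estimation by inverting the heat equation goes back to [19] and parallels the ordered quasiprobabilities of [20]. The scale $\sqrt d$, and second-moment calculations with two independent copies, are familiar from Gaussian signal detection [21]. To our knowledge, neither Lemma 2 nor a matching upper and lower bound over all classifiers and datasets has appeared before.

## 3 Methodology

This section specifies the data, the two families of models, and the metrics used to compare them. We write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$.

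### 3.1 Data Preparation

Each image is mapped to features $x\in\mathbb R^d$ by any fixed preprocessing. In [3] this is Principal Component Analysis (PCA) with $d=4$, while raw MedMNIST images have $d=784$.

A *task* consists of priors $\pi_y\ge0$ and feature distributions $\mathcal P_y$ for the labels $y\in\{0,\dots,K-1\}$. These distributions are arbitrary, so a finite test set is also a task. Under an orthonormal projection such as PCA, independent Gaussian pixel noise of variance $\eta$ becomes feature noise $N(0,\eta I)$.

### 3.2 Continuous-Variable Quantum Neural Network

Let $\hat Q_j,\hat P_j$ be the quadratures of mode $j$, with vacuum variance $1/2$. Displacement encoding applies
$$D(\kappa x_j)=e^{-i\sqrt2\kappa x_j\hat P_j}$$
to the vacuum of each mode. We call $F=4\kappa^2$ its *strength*. The encoded state has $F|x|^2/4$ photons on average. Measuring each $\hat Q_j$ and dividing by $\sqrt2\kappa$ gives
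$$z=x+\xi,\qquad \xi\sim N(0,F^{-1}I).\tag{1}$$

The strength can be multiplied by a *gain* $g$ in three ways that are equivalent under Gaussian unitaries. One can use $g$ times as many photons, encode the same input $g$ times, or squeeze the input vacuum with $e^{2r}=g$.

A *Gaussian network* follows this encoding with finitely many Gaussian gates, ancillas and measurements, with arbitrary classical feed-forward and post-processing. Its *response* is the probability of each label as a function of $x$. A *homodyne network* measures (1) and draws the label from a probability vector $q(z)$, called its *head*. The following reduction is known in substance [8, 22].

**Lemma 1.** *Every Gaussian network has the same response as some homodyne network of the same strength.*

*Proof.* A Gaussian measurement is homodyne detection preceded by Gaussian ancillas and gates. Follow the Wigner function along a measurement record. An ancilla multiplies it by a probability density, a gate transports it by an affine map, homodyne detection conditions on a coordinate, and discarding a mode takes a marginal. These are the update rules of a classical random point in phase space. Initially, the positions of this point have the law of $\sqrt2\kappa z$, and its momenta are independent of $x$ and $z$. The whole record can therefore be sampled from $z$. ∎

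### 3.3 Discrete-Variable and General Quantum Neural Networks

We allow the competing classifier a broader family of encodings,
$$\psi_x=e^{-ix\cdot H}\psi ,$$
where $\psi$ is a unit vector and $H_1,\dots,H_d$ are self-adjoint operators with a joint spectral measure. Let $\omega\in\mathbb R^d$ be the outcome of measuring them in $\psi$. Its law is the same in every $\psi_x$. We take $\mathbb E\omega=0$, since centering changes only a global phase. The encoding has *strength at most $F$* if
$$\mathbb E\,e^{u\cdot\omega}\le e^{F|u|^2/8}\qquad\text{for all }u\in\mathbb R^d.\tag{2}$$

This definition includes the following cases:

- **Displacement encoding.** Here $\omega\sim N(0,\kappa^2I)$, so $F=4\kappa^2$ as above.
- **Angle encoding.** The DV network of [3] applies $R_y(x_j)$ to $|0\rangle$. The $\omega_j$ are independent and uniform on $\pm\frac12$, and $\cosh(u/2)\le e^{u^2/8}$ gives $F=1$. For $m$ shots, $F=m$.
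- **Complex displacements**, with $x=(\operatorname{Re}\alpha,\operatorname{Im}\alpha)$. Give each mode an unused vacuum partner displaced by $\bar\alpha_j$. The generators $\sqrt2(\hat P_j+\hat P_j')$ and $-\sqrt2(\hat Q_j-\hat Q_j')$ then commute. A vacuum probe gives $F=8$.

In the first two cases, $F$ is the quantum Fisher information per feature. Entangled and non-Gaussian probes are allowed whenever (2) holds, and mixed probes are covered by purification.

A *quantum classifier* is such an encoding followed by any measurement $\{M_y\}$, with $M_y\ge0$ and $\sum_yM_y=I$. Its response is
$$f_y(x)=\langle\psi_x,M_y\psi_x\rangle .$$
The operators $M_y$ absorb all later gates, ancillas, hardware noise, joint measurements across shots, and classical layers.

### 3.4 Classification Metrics

The row-normalized confusion matrix and the accuracy of a response $f$ are
$$C_{y'y}=\int f_y\,d\mathcal P_{y'},\qquad \mathrm{ACC}=\sum_y\pi_yC_{yy}.$$
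For two classes, $\mathrm{TPR}=C_{11}$, $\mathrm{FPR}=C_{01}$, and
$$\mathrm{F1}=\frac{2\pi_1\mathrm{TPR}}{\pi_1+\pi_1\mathrm{TPR}+\pi_0\mathrm{FPR}}.$$
The Receiver Operating Characteristic (ROC) of a measured score is traced by its randomized threshold tests, and AUROC is the area under it.

Our main quantity is the worst-case deficit
$$\Delta_K(d,g)=\sup\Big[\mathrm{ACC}(\text{quantum classifier})-\sup\mathrm{ACC}(\text{Gaussian network})\Big].$$
The outer supremum is over $K$-class tasks and quantum classifiers of strength at most $F$. The inner one is over Gaussian networks of strength $gF$.

Rescaling $x$ shows that $F$ plays no role. **In the lemmas below and in the proofs of both theorems, we set $F=1$ and $t=1/g$**, so the homodyne noise is $\xi\sim N(0,tI)$.

## 4 Analysis and Results

This section presents five analyses. The first three prove the two main theorems, and the last two apply them.

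**Theorem 1.** *Let $g\ge\sqrt{(d+2)/2}$. For every quantum classifier of strength at most $F$, there is a homodyne network of strength $gF$ whose response $\tilde f$ satisfies*
$$\sup_{x\in\mathbb R^d}\ \max_y\,|\tilde f_y(x)-f_y(x)|\le\frac{2\sqrt{d+2}}{g}.$$
*For $K=2$, the bound improves to $\big(1+\sqrt{e(d+2)/2}\,\big)/(4g)$.*

**Theorem 2.** *For all $d\ge1$ and $g\ge1$, there is a binary task on which a quantum classifier of strength $F$ exceeds the accuracy of every Gaussian network of strength $gF$ by at least $\frac1{100}\min\{1,\sqrt d/g\}$. The classifier may use either displacement or angle encoding.*

For $g<\sqrt{(d+2)/2}$, the general bound of Theorem 1 exceeds 1 and holds trivially. Hence, for all $K\ge2$, $d\ge1$ and $g\ge1$,
$$\boxed{\ \frac1{100}\min\Big\{1,\frac{\sqrt d}{g}\Big\}\ \le\ \Delta_K(d,g)\ \le\ \min\Big\{1,\frac{2\sqrt{d+2}}{g}\Big\}\ }\tag{3}$$

### Analysis 1: Expressiveness of quantum classifiers

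We use multi-indices $a,b,k\in\mathbb N^d$, with $|k|=\sum_jk_j$ and $k!=\prod_jk_j!$.

**Lemma 2.** *Let $W_y$ be self-adjoint operators with $\sum_yW_y^2\le I$, and let $\phi_y(x)=\langle\psi_x,W_y\psi_x\rangle$. For all $x$ and $0\le s<1$,*
$$\sum_y\sum_k\frac{s^{|k|}}{k!}\big(\partial^k\phi_y(x)\big)^2\le(1-s^2)^{-d/2}.\tag{4}$$
*Equality holds at $x=0$ for displacement encoding and the single observable given by photon-number parity.*

*Proof.* Let $\gamma\sim N(0,I)$ be independent of $\omega$. For $0\le\mu<1$, condition (2) gives
$$\mathbb E\,e^{2\mu|\omega|^2}=\mathbb E\,e^{2\sqrt\mu\,\gamma\cdot\omega}\le\mathbb E\,e^{\mu|\gamma|^2/2}=(1-\mu)^{-d/2}.\tag{5}$$

Define
$$v_a=H^a\psi_x,\qquad \lambda_a=\frac{(2s)^{|a|}}{a!},\qquad \Lambda=\sum_a\lambda_a|v_a\rangle\langle v_a| .$$
The positive operator $\Lambda$ has trace $\mathbb E\,e^{2s|\omega|^2}$, which is finite by (5).

The Leibniz rule gives
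$$\partial^k\phi_y(x)=\sum_{a+b=k}\frac{k!}{a!\,b!}\,i^{|a|}(-i)^{|b|}\langle v_a,W_yv_b\rangle .$$
The coefficients $k!/(a!\,b!)$ sum to $2^{|k|}$, so the Cauchy–Schwarz inequality yields
$$\frac{s^{|k|}}{k!}(\partial^k\phi_y)^2\le\sum_{a+b=k}\lambda_a\lambda_b\,|\langle v_a,W_yv_b\rangle|^2 .$$
Summed over $k$, the right side equals $\operatorname{Tr}(\Lambda W_y\Lambda W_y)$. Since $|\operatorname{Tr}X^2|\le\operatorname{Tr}X^\dagger X$, this is at most $\operatorname{Tr}(\Lambda^2W_y^2)$. Summing over $y$ bounds the left side of (4) by $\operatorname{Tr}\Lambda^2$.

Let $\omega'$ be an independent copy of $\omega$. Since $\langle v_a,v_b\rangle=\mathbb E\,\omega^{a+b}$,
$$\operatorname{Tr}\Lambda^2=\sum_{a,b}\lambda_a\lambda_b\,\mathbb E\big[\omega^{a+b}\omega'^{\,a+b}\big]=\mathbb E\,e^{4s\,\omega\cdot\omega'}.$$
The sum and expectation may be exchanged because the series is dominated by $e^{2s|\omega|^2+2s|\omega'|^2}$, which is integrable by (5). Applying (2) to $\omega'$, and then (5), gives
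$$\mathbb E\,e^{4s\,\omega\cdot\omega'}\le\mathbb E\,e^{2s^2|\omega|^2}\le(1-s^2)^{-d/2}.$$

For parity, $\phi(x)=e^{-|x|^2/2}$. At $x=0$ the left side of (4) factorizes over modes, and each factor is $\sum_n\binom{2n}{n}(s/2)^{2n}=(1-s^2)^{-1/2}$. ∎

The right side of (4) depends on $s^2$, so it stays bounded for $s$ of order $d^{-1/2}$. We also need the standard Fisher-information bounds on first derivatives.

**Lemma 3.** *For a set $S$ of labels, let $f_S=\sum_{y\in S}f_y$. Then*
$$|\nabla f_S|^2\le f_S,\qquad \sum_{y:\,f_y>0}\frac{|\nabla f_y|^2}{f_y}\le d .$$

*Proof.* For a unit vector $u$, put $\chi=(u\cdot H)\psi_x$ and $M_S=\sum_{y\in S}M_y$. Expanding (2) to second order gives $\|\chi\|^2\le1/4$. By Cauchy–Schwarz,
$$(u\cdot\nabla f_S)^2\le4|\langle\psi_x,M_S\chi\rangle|^2\le4f_S\,\langle\chi,M_S\chi\rangle .$$
The first claim follows from $M_S\le I$. For the second, take $S=\{y\}$, divide by $f_y$, and sum over $y$ and the $d$ coordinate directions. ∎

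### Analysis 2: Classification performance of the Gaussian network

By (2), the response extends to the entire function
$$f_y(\zeta)=\langle e^{-i\bar\zeta\cdot H}\psi,\ M_y\,e^{-i\zeta\cdot H}\psi\rangle,\qquad |f_y(x+iu)|\le e^{|u|^2/2}.$$
For $\xi'\sim N(0,tI)$, we define the scores and the head by
$$h_y(z)=\mathbb E\,f_y(z+i\xi'),\qquad q_y(z)=\big(h_y(z)-\tau(z)\big)_+ ,\tag{6}$$
where $\tau(z)$ is the unique number for which $\sum_yq_y(z)=1$. Thus $q$ is the Euclidean projection of $h$ onto the probability simplex.

The hypothesis of Theorem 1 gives $t<1$, so the scores are bounded and continuous. They are real because $f_y(\bar\zeta)=\overline{f_y(\zeta)}$. They sum to 1, which implies $\tau\ge0$.

**Lemma 4.** *Let $t\le\sqrt{2/(d+2)}$ and $\beta=t\sqrt{e(d+2)/2}$. For every $x$,*
$$h_y(x+\xi)=f_y(x)+\nabla f_y(x)\cdot\xi+R_y,\qquad \mathbb ER_y=0,\qquad \sum_y\mathbb ER_y^2\le\beta^2 .$$
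*For $K=2$, each remainder satisfies $\mathbb ER_y^2\le\beta^2/4$.*

*Proof.* The law of $\xi+i\xi'$ is invariant under multiplication by a complex phase. Averaging over that phase and using the mean value property gives $\mathbb E\,h_y(x+\xi)=f_y(x)$.

Differentiating this Gaussian convolution gives
$$\mathbb E\big[h_y(x+\xi)\,\mathrm{He}_k(\xi/\sqrt t)\big]=t^{|k|/2}\,\partial^kf_y(x),$$
where the Hermite polynomials $\mathrm{He}_k$ form an orthogonal basis with squared norms $k!$. Hence $R_y$ is the part of the Hermite expansion of degree at least two, and
$$\mathbb ER_y^2=\sum_{|k|\ge2}\frac{t^{|k|}}{k!}\big(\partial^kf_y(x)\big)^2 .$$

Take $s=\sqrt{2/(d+2)}$, so that $t^{|k|}\le(t/s)^2s^{|k|}$ for $|k|\ge2$. Since $\sum_yM_y^2\le I$, Lemma 2 gives
$$\sum_y\mathbb ER_y^2\le t^2\,\frac{d+2}{2}\Big(1+\frac2d\Big)^{d/2}\le\beta^2 .$$
For $K=2$, apply Lemma 2 instead to the single operator $2M_y-I$, whose expectation is $2f_y-1$. ∎

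The scores are unbiased, but their linear term fluctuates on the scale $\sqrt t$. It remains to show that the projection in (6) introduces a bias of only order $t\sqrt d$, however many classes there are.

*Proof of Theorem 1.* Fix $x$, so that $\tilde f_y=\mathbb E\,q_y(x+\xi)$. Put
$$c_y=\frac{t|\nabla f_y|^2}{4f_y},\qquad X_y=f_y+\nabla f_y\cdot\xi-c_y .$$
If $f_y=0$, then $\nabla f_y=0$ and we set $c_y=0$. Lemma 3 gives $c_y\le t/4$ and $\sum_yc_y\le td/4$.

The variable $X_y$ has mean $f_y-c_y$ and variance $4c_yf_y$. Therefore $\mathbb EX_y^2=(f_y+c_y)^2$, so $\mathbb E|X_y|\le f_y+c_y$, and
$$\mathbb E(X_y)_+\le f_y,\qquad \mathbb E(X_y)_-\le c_y .\tag{7}$$

*Step 1: upper deviation.* We have $h_y\ge X_y+R_y$ and $\mathbb E(R_y)_-=\frac12\mathbb E|R_y|$. By (7),
$$\mathbb E(h_y)_-\le\frac t4+\frac12\sqrt{\mathbb ER_y^2}.\tag{8}$$
Since $\tau\ge0$, we have $q_y\le h_y+(h_y)_-$. Hence $\tilde f_y-f_y\le t/4+\beta/2$.

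*Step 2: two classes.* Here $q_1=h_1+(h_1)_--(h_0)_-$. By (8) and Lemma 4,
$$|\tilde f_1-f_1|\le\max_y\mathbb E(h_y)_-\le\frac{t+\beta}{4},$$
which is the binary bound.

*Step 3: total positive mass.* For general $K$, let $U=\sum_y(X_y)_+$. By (7), $\mathbb EU\le1$. Let $S=\{y:X_y\le0\}$. Because $\sum_y\nabla f_y=0$, almost everywhere
$$\nabla_\xi U=\sum_{y\notin S}\nabla f_y=-\sum_{y\in S}\nabla f_y .$$
Lemma 3 then gives $|\nabla_\xi U|^2\le\sum_{y\in S}f_y$.

We claim that $f_y\Pr(X_y\le0)\le4c_y$. This is immediate if $f_y\le c_y$. Otherwise, Cantelli's inequality gives
$$\Pr(X_y\le0)\le\frac{4c_yf_y}{4c_yf_y+(f_y-c_y)^2}=\frac{4c_yf_y}{(f_y+c_y)^2}\le\frac{4c_y}{f_y}.$$
Summing over $y$ yields $\mathbb E|\nabla_\xi U|^2\le td$.

The Gaussian Poincaré inequality [23] states that $\operatorname{Var}U\le t\,\mathbb E|\nabla_\xi U|^2$ for a Lipschitz function of $\xi\sim N(0,tI)$. Thus $\operatorname{Var}U\le t^2d$, and $\delta=(U-1)_+$ satisfies
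$$\mathbb E\delta\le\mathbb E(U-\mathbb EU)_+\le\tfrac12t\sqrt d .$$

*Step 4: lower deviation.* Let $T=t/4+\max_y|R_y|+\delta$. Then $h_y-T\le X_y-\delta$, so
$$\sum_y(h_y-T)_+\le\sum_y(X_y-\delta)_+\le(U-\delta)_+\le1 .$$
The left side is strictly decreasing in $T$ wherever it is positive, so $\tau\le T$. Since $q_y\ge h_y-\tau$,
$$f_y-\tilde f_y\le\mathbb ET\le t\left(\frac14+\sqrt{\frac{e(d+2)}2}+\frac{\sqrt d}2\right)\le2t\sqrt{d+2}.$$
The last inequality uses $\sqrt{e/2}<1.17$ and $\frac14<0.15\sqrt{d+2}$. Together with Step 1, this proves the theorem. ∎

### Analysis 3: Optimality of the square-root law

*Proof of Theorem 2.* We use the *click classifier*, $M_1=I-|\psi\rangle\langle\psi|$. It reports a positive case if any photon is detected or, for qubits, if any qubit is found in $|1\rangle$.

For $x\sim N(0,vI)$, its click probability is
$$\theta(v)=1-\mathbb E\,e^{-v|\omega-\omega'|^2/2}.$$
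This function is concave, and $\theta(0)=0$. For displacement encoding, $1-\theta(v)=(1+v/2)^{-d/2}$. For angle encoding with $m$ shots, rescaled to $F=1$, it equals $\big((1+e^{-v/(2m)})/2\big)^{md}$. Both $\ln(1+u)$ and $1-e^{-u}$ are at least $4u/5$ on $[0,\frac14]$, so in either case
$$\theta(v)\ge1-e^{-dv/5}\qquad(0\le v\le\tfrac12).\tag{9}$$

Set
$$w=\frac1{\sqrt{d+3}},\qquad \Gamma=(1-w^2)^{-d/2},\qquad A=\frac{\Gamma}{1-w},\qquad B=\frac{1-w}4,\qquad Z=1+A+B .$$
Then $w\le1/2$ and $\Gamma\le\sqrt e$, so $Z<4.55$. The task has three components:

| Probability | Label | Features |
|---|---|---|
| $A/Z$ | 0 | $x=0$ |
| $1/Z$ | 1 | $x\sim N(0,v_1I)$, with $v_1=tw$ |
| $B/Z$ | 0 | $x\sim N(0,v_2I)$, with $v_2=2tw/(1-w)$ |

By Lemma 1, it suffices to consider homodyne networks. The three outcome densities $p_0,p_1,p_2$ are centered Gaussians with variances $t$, $t(1+w)$ and $t(1+w)/(1-w)$ per coordinate. Direct substitution gives $p_1^2=\Gamma p_0p_2$. Since $4AB=\Gamma$,
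$$Ap_0+Bp_2\ge2\sqrt{ABp_0p_2}=p_1$$
at every outcome. Always predicting 0 is therefore optimal, and the best Gaussian accuracy is $(A+B)/Z$.

Concavity gives $B\theta(v_2)\le B(v_2/v_1)\theta(v_1)=\theta(v_1)/2$. The click classifier thus exceeds the best Gaussian accuracy by
$$\frac{\theta(v_1)-B\theta(v_2)}{Z}\ge\frac{\theta(v_1)}{9.1}.$$
Finally, $v_1\le1/2$ and $dv_1\ge\sqrt d/(2g)$. By (9),
$$\theta(v_1)\ge1-e^{-\sqrt d/(10g)}\ge0.095\min\{1,\sqrt d/g\},$$
and $0.095/9.1>1/100$. ∎

Below the scale $g=\sqrt d$, the known advantage of photon counting [11] makes the deficit large. Take equal priors on $x=0$ and $x\sim N(0,(\nu/d)I)$, with $\nu\le d/2$. By (9), the click classifier has accuracy at least $1-\frac12e^{-\nu/5}$. The two homodyne distributions have relative entropy
$$\frac d2\Big[\frac{g\nu}d-\ln\Big(1+\frac{g\nu}d\Big)\Big]\le\frac{g^2\nu^2}{4d}.$$
Pinsker's inequality then limits Gaussian accuracy to $\frac12+g\nu/\sqrt{32d}$. For $d=784$, $g=1$ and $\nu=20$, the click classifier exceeds 99%, while every Gaussian network stays below 63%.

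### Analysis 4: Diagnostic metrics

Let $\varepsilon$ denote the applicable bound of Theorem 1.

**Corollary 1.** *On every task, the network (6) reproduces the accuracy and each confusion-matrix entry of the quantum classifier to within $\varepsilon$. On a binary task with both priors positive, it reproduces F1 to within $2\varepsilon/\pi_1$. Moreover, no score measured from an encoding of strength at most $F$ has an AUROC exceeding that of the homodyne likelihood ratio by more than $2\varepsilon$.*

*Proof.* The first claim follows by integrating Theorem 1. The partial derivatives of F1 with respect to TPR and FPR are bounded in absolute value by $2$ and $\pi_0/(2\pi_1)$, whose sum is at most $2/\pi_1$.

Let $\rho$ be the ROC of the quantum score and $\rho_G$ that of the homodyne likelihood ratio. Each threshold test on the score is a binary quantum classifier. Theorem 1 and the Neyman–Pearson lemma therefore give
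$$\rho_G(\min\{1,u+\varepsilon\})\ge\rho(u)-\varepsilon .$$
Integrate over $u\in[0,1]$. The left side integrates to at most $\int_0^1\rho_G+\varepsilon$. ∎

### Analysis 5: Noise robustness and illumination dose

**Corollary 2.** *Suppose the features carry noise $N(0,\eta I)$. A homodyne network of strength $gF$, calibrated to $\eta$, reproduces the noise-free response of any quantum classifier of strength at most $F$ to within*
$$2\sqrt{d+2}\,\big(g^{-1}+\eta F\big).$$
*Conversely, if $0<\eta F\le1$, there is a task on which every classifier of the noisy features is less accurate than the noise-free click classifier by at least $\frac1{100}\min\{1,\eta F\sqrt d\}$.*

*Proof.* The homodyne noise has variance $1/(gF)+\eta$, so Theorem 1 applies with $1/g$ replaced by $1/g+\eta F$. For the converse, the noisy features have the law (1) at gain $1/(\eta F)$. The proof of Theorem 2 bounds every decision rule based on them. ∎

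The theorems also apply when the specimen itself encodes the data. Under laser illumination, a linear specimen produces a coherent state $|\alpha\rangle$ on $n$ pixel modes. Multiplying the dose by $G$ produces $|\sqrt G\alpha\rangle$.

**Corollary 3.** *Heterodyne imaging at $G\ge1$ times the dose reproduces every class probability of any quantum receiver to within $8\sqrt{2n+2}/G$, for all $\alpha\in\mathbb C^n$. For some distribution of labeled fields, every Gaussian receiver at that dose is less accurate than photon counting at the original dose by at least $\frac1{100}\min\{1,\sqrt n/G\}$.*

*Proof.* By Section 3.3, the receiver is a quantum classifier with $d=2n$ and $F=8$. The rescaled heterodyne outcome has noise variance $1/(2G)$ per real coordinate, which is the law (1) at gain $G/4$. Apply Theorem 1. For the converse, take real amplitudes and apply Theorem 2 with $d=n$ and $g=G$. ∎

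## 5 Discussion

Equation (3) gives the cost of guaranteeing the parity observed in [3]. It also relates all three model types compared there. By Lemma 1, a Gaussian network is equivalent to a classical classifier of noisy features, and by Theorem 1, such a classifier can match any CV or DV classifier of Section 3.3.

The usual way to imitate a quantum measurement is to estimate $x$, prepare the state again, and run the original circuit. This corresponds to the head $q(z)=f(z)$. For the CV click classifier, its error at $x=0$ is exactly
$$1-\Big(1+\frac1{2g}\Big)^{-d/2},$$
so it needs a gain of order $d/\varepsilon$. Table 1 evaluates this formula and Theorem 1.

**Table 1.** Gain $g$ for reproducing every class probability to within 0.01.

| Features | $d$ | Re-encoding, $K=2$ (necessary) | Head (6), $K=2$ (sufficient) | Head (6), any $K$ (sufficient) |
|---|---|---|---|---|
| Four principal components | 4 | more than 99 | 97 | 490 |
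| $28\times28$ pixels | 784 | more than 19,500 | 843 | 5,608 |
| $224\times224$ pixels | 50,176 | more than $1.2\times10^6$ | 6,554 | 44,801 |

For four features, a fixed gain replaces any amount of non-Gaussian or qubit processing to this tolerance, on every dataset. The improvement over re-encoding is negligible at that size, but it exceeds a factor of 20 for binary classification of full MedMNIST images.

The results have three limits. First, they concern photons, shots and squeezing, and say nothing about computing time: the head (6) may be as hard to evaluate as the quantum circuit is to simulate. Second, this head is nonlinear, so the guarantee does not extend to the 42-parameter affine model of [3]. Third, we report no new MedMNIST scores, and the lower bounds use synthetic tasks. The deficit on clinical data may be much smaller than the worst case.

## 6 Conclusion and Future Work

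This work replaces an empirical comparison of small circuits with a tight bound over all datasets and all measurements on the encoded features. Its conclusions are the following:

- The worst-case accuracy deficit of Gaussian CV QNNs is $\Theta(\min\{1,\sqrt d/g\})$, against both CV and DV competitors and for any number of classes.
- Homodyne detection with the head (6) attains this order, and on–off photon detection already shows that it cannot be improved.
- Gaussian feature noise of variance of order $\varepsilon/(F\sqrt d)$ can always be tolerated at an accuracy cost $\varepsilon$, and this order is optimal.
- In coherent imaging with $n$ pixels, the largest dose saving of a quantum receiver over Gaussian receivers is of order $\sqrt n$ at a fixed small tolerance.

Next steps include finding the exact constant in (3), treating encodings that violate (2) or re-upload data between non-commuting gates, and testing how closely small trained heads approach (6) on medical images.

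## Declarations

- **Data and code availability:** No data, code or simulations were used. The values in Table 1 and Analysis 3 are evaluations of the stated formulas.
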